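\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,cite,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[C-F equations with non-integrable fragment distribution]{A short existence proof for coagulation-fragmentation equations with non-integrable fragment distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lauren\c{c}ot's existence theorem for mass-conserving solutions to the coagulation-fragmentation equation when each breakup produces infinitely many fragments. On bounded sets of times and sizes, all the truncated solutions lie below a single integrable function. This replaces the de la Vall\'ee Poussin, time equicontinuity, and Arzel\`a-Ascoli arguments. The proof also shows that the superlinear moment assumption on the initial condition can be dropped, and it gives a solution which is strongly continuous in time.
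\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $f(t,x)\ge 0$ be the density at time $t$ of particles of size $x$, in a population whose members merge in pairs and break up spontaneously. It evolves according to the coagulation-fragmentation equation
\begin{subequations}\label{eq}
\begin{align}
\partial_t f(t,x) & = \mathcal{C}f(t,x) + \mathcal{F}f(t,x), \qquad (t,x)\in(0,\infty)^2, \\
f(0,x) & = f^{in}(x), \qquad x\in(0,\infty),
\end{align}
where
\begin{align}
\mathcal{C}f(x) & := \frac12\int_0^x K(x-y,y)f(x-y)f(y)\dd y - f(x)\int_0^\infty K(x,y)f(y)\dd y, \\
\mathcal{F}f(x) & := \int_x^\infty a(y)b(x,y)f(y)\dd y - a(x)f(x).
\end{align}
\end{subequations}
Here $K$ and $a$ are the rates of merging and of breakup, and $b(\cdot,y)$ is the size distribution of the fragments of a particle of size $y$. Each reaction preserves mass, so one looks for solutions with constant total mass $\int_0^\infty xf(t,x)\dd x$. Some restriction on the rates is needed, since mass can escape to infinite size if $K$ grows superlinearly \cite{EMP02}, and to size zero if $a$ is singular at the origin \cite{McZi87}.

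When each breakup produces finitely many fragments and $K$ grows at most linearly, the existence theory is classical, see \cite{DuSt96, LaMi02, Melz57, Stew89}, and \cite{BaCa90} for discrete sizes. We are concerned with the fragment distributions
\begin{equation}
b(x,y) = b_\nu(x,y) := (\nu+2)\,x^\nu y^{-\nu-1}, \qquad 0<x<y, \qquad \nu\in(-2,-1], \label{bnu}
\end{equation}
of McGrady and Ziff \cite{McZi87}. They satisfy $\int_0^y x b_\nu(x,y)\dd x=y$, but the number of fragments $\int_0^y b_\nu(x,y)\dd x$ is infinite. The case $K(x,y)=xy$, $a(x)=x$, $\nu=-1$ is studied in \cite{LavR15}. Measure-valued solutions to a related model, with infinitely many fragments and a bounded fragmentation kernel, are constructed in \cite{Cepe14}.

The general existence theorem for \eqref{bnu} is due to Lauren\c{c}ot \cite[Theorem~1.1]{Laur18}, and we keep his assumptions on the rates. The functions $K$ and $a$ are measurable and non-negative, and there are $K_0>0$ and $m_0\in(-1-\nu,1)$ such that
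\begin{subequations}\label{K}
\begin{equation}
K(x,y) = K(y,x) \le K_0(2+x+y), \qquad (x,y)\in(0,\infty)^2. \label{Ka}
\end{equation}
In addition, for each $R>0$ there are finite constants $L_R$ and $A_R$ such that
\begin{equation}
K(x,y) \le L_R \min\{x,y\}^{m_0}, \qquad (x,y)\in(0,R)^2, \label{Kb}
\end{equation}
\end{subequations}
and
\begin{equation}
a(x) \le A_R\, x^{m_0+\nu+1}, \qquad x\in(0,R). \label{a}
\end{equation}
Thus $a$ is bounded on bounded sets, and its growth at infinity is arbitrary.

For $m\in\mathbb{R}$, we write $X_m := L^1((0,\infty),x^m\mathrm{d}x)$ and $M_m(u):=\int_0^\infty x^m u(x)\dd x$. The set of non-negative elements of $X_m$ is $X_m^+$, and $X_{m,w}$ stands for $X_m$ with its weak topology. Weak solutions are understood in the sense of Definition~\ref{def} below.

\begin{theorem}\label{thm}
Let $\nu\in(-2,-1]$ and $m_0\in(-1-\nu,1)$, and assume \eqref{bnu}, \eqref{K}, and \eqref{a}. For every $f^{in}\in X_{m_0}^+\cap X_1$, problem \eqref{eq} has a weak solution $f\in C([0,\infty);X_{m_0}\cap X_1)$ such that
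\begin{equation}
M_1(f(t)) = M_1(f^{in}), \qquad t\ge 0. \label{mass}
\end{equation}
If in addition $f^{in}\in X_m$ for some $m>1$, then this solution belongs to $L^\infty(0,T;X_m)$ for every $T>0$.
\end{theorem}

Theorem~\ref{thm} contains \cite[Theorem~1.1]{Laur18}, which asserts weak continuity in time and has the further hypothesis
\begin{equation}
\int_0^\infty x\ln(\ln(x+5))\, f^{in}(x)\dd x<\infty. \label{loglog}
\end{equation}
It is asked in \cite{Laur18} whether $f^{in}\in X_0^+\cap X_1$ is enough. Since $X_0\cap X_1\subset X_{m_0}$, the answer is yes. We do not revisit the uniqueness result which supplements the existence theorem in \cite{Laur18}.

Our main purpose is to simplify the proof. The argument of \cite{Laur18} belongs to the weak compactness method introduced by Stewart \cite{Stew89}, in the form developed in \cite{Laur15, LaMi02}. It first propagates the moment \eqref{loglog}. It then propagates a nonlinear functional $\int_0^R x^{m_0}\Phi(f)\dd x$, where $\Phi$ comes from a refined de la Vall\'ee Poussin theorem. Both estimates rest on inequalities for convex functions with concave derivative. They are followed by a time equicontinuity estimate, an Arzel\`a-Ascoli theorem for weak topologies, and a separate estimate for higher moments. The same scheme is used for superlinear kernels in \cite{Laur19}. According to \cite{Laur18}, it is adapted to more general fragment distributions in the monograph \cite{BLL19}, which we have not been able to consult. We know of no proof along other lines.

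We use two elementary lemmas instead. Lemma~\ref{lemW} is a linear estimate, valid for any weight having two monotonicity properties. Three explicit weights give the tail of the mass, the tail of the fragmentation term, and the higher moments. The first two weights are bounded by a multiple of $x$, which is why \eqref{loglog} is not needed. Lemma~\ref{lemH} exploits the fact that coagulation only builds a particle from smaller ones. This leads to a convolution inequality $u\le h+c\,u*u$ on $(0,R)$, which forces all the truncated solutions to lie below one integrable function. The equation then shows that their \emph{time derivatives} are weakly compact in $L^1$, and the solution is obtained by integrating the limit in time. Besides basic integration theory, we only use the contraction principle, Gronwall's lemma, and the Dunford-Pettis theorem.

Several ingredients come from earlier work. The functional setting and the truncation are those of \cite{Laur18}. So is the idea of controlling $af$ for large sizes through the sign of the fragmentation term in a moment estimate, and of deducing from this the bound in $X_{m_0}$. Direct estimates on the tail of the mass go back to Ball and Carr \cite{BaCa90}. Lemma~\ref{lemH} is an $L^1$ counterpart of an argument of Dubovski\u{\i} and Stewart \cite{DuSt96}, who bound continuous truncated solutions on compact sets by means of a convolution equation and the Laplace transform. The passage to the limit in the quadratic term follows \cite{Stew89}. No result from these papers is used below.

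\section{Existence}\label{s2}

We work under the hypotheses of Theorem~\ref{thm} and put
\begin{equation*}
\varrho := M_1(f^{in}), \qquad \delta := \frac{1-m_0}{2}, \qquad w(x) := x^{m_0}+x.
\end{equation*}
We also set $X:=X_{m_0}\cap X_1 = L^1((0,\infty),w(x)\mathrm{d}x)$. Constants written $C(T)$ or $C(T,R)$ may change from line to line. They depend only on the data and on the indicated parameters.

\subsection{Preliminaries}\label{s2.1}

For a function $\vartheta$ and $x,y>0$, let
\begin{equation*}
\chi_\vartheta(x,y) := \vartheta(x+y)-\vartheta(x)-\vartheta(y), \qquad
N_\vartheta(y) := \vartheta(y)-\int_0^y \vartheta(x)b_\nu(x,y)\dd x.
\end{equation*}
Let $\Theta_{m_0}$ be the space of bounded functions on $[0,\infty)$ which vanish at zero and are H\"older continuous with exponent $m_0$. The notion of solution is that of \cite{Laur18}, with the time integrals written out as in \cite{Laur19}.

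\begin{definition}\label{def}
A non-negative function $f\in C([0,\infty);X_{m_0,w}\cap X_{1,w})$ is a weak solution to \eqref{eq} if, for every $t>0$ and $\vartheta\in\Theta_{m_0}$,
\begin{align}
\int_0^\infty \vartheta(x)[f(t,x)-f^{in}(x)]\dd x & = \frac12\int_0^t\!\int_0^\infty\!\!\int_0^\infty (K\chi_\vartheta)(x,y)f(s,x)f(s,y)\dd y\dd x\dd s \nonumber\\
& \quad - \int_0^t\!\int_0^\infty a(x)N_\vartheta(x)f(s,x)\dd x\dd s, \label{weak}
\end{align}
all the integrals being absolutely convergent.
\end{definition}

We record four facts about the coefficients. By \eqref{bnu}, with $\beta:=(\nu+2)/(m_0+\nu+1)$,
\begin{equation}
\int_0^y x^{m_0}b_\nu(x,y)\dd x = \beta y^{m_0}, \qquad \int_0^{y/2} x b_\nu(x,y)\dd x = \frac{y}{2^{\nu+2}} \ge \frac y2. \label{b1}
\end{equation}
Since $(x+y)^{m_0}\le 2\max\{x,y\}^{m_0}$, assumption \eqref{Kb} gives
\begin{equation}
(x+y)^{m_0}K(x,y) \le 2L_R\, x^{m_0}y^{m_0}, \qquad (x,y)\in(0,R)^2. \label{K1}
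\end{equation}
Finally, for $R\ge1$,
\begin{equation}
K(x,y) \le L_R\, y^{m_0} + 4K_0\, y \qquad\text{whenever } x<R \text{ or } x\le y. \label{K2}
\end{equation}
Indeed, if $y<R$, then $x<R$ and \eqref{Kb} applies. If $y\ge R$, then $y\ge\max\{1,x\}$ and \eqref{Ka} applies.

We use the Dunford-Pettis theorem \cite[Theorem~4.30]{Brez11} in the following form. If $\Omega\subset\mathbb{R}^2$ has finite measure, $(q_j)$ is bounded in $L^1(\Omega)$, and $\sup_j\int_E|q_j|\to0$ as $|E|\to0$, then $(q_j)$ has a weakly convergent subsequence.

\subsection{Approximation}\label{s2.2}

For an integer $j\ge2$, let $K_j(x,y):=K(x,y)\mathbf{1}_{(0,j)}(x+y)$ and $a_j:=a\mathbf{1}_{(0,j)}$. Let $Y_j$ be the closed subspace of $X_{m_0}$ made of the functions which vanish on $(j,\infty)$, and denote its norm by $\|\cdot\|$. For $u\in Y_j$, the gain term and the loss rate are
\begin{align*}
\mathcal{G}_ju(x) & := \frac12\int_0^x K_j(x-y,y)u(x-y)u(y)\dd y + \int_x^\infty a_j(y)b_\nu(x,y)u(y)\dd y, \\
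\mathcal{L}_ju(x) & := a_j(x) + \int_0^\infty K_j(x,y)u(y)\dd y,
\end{align*}
and the truncated problem reads
\begin{equation}
\partial_tf_j = \mathcal{G}_jf_j - f_j\,\mathcal{L}_jf_j, \qquad f_j(0) = f^{in}\mathbf{1}_{(0,j)}. \label{trunc}
\end{equation}

By \eqref{b1} and \eqref{K1}, $\mathcal{G}_j$ is the sum of a bounded quadratic map and a bounded linear map from $Y_j$ to $Y_j$. By \eqref{Kb}, the affine map $\mathcal{L}_j$ satisfies $\|\mathcal{L}_ju\|_\infty\le\|a_j\|_\infty+L_j\|u\|$. The right-hand side of \eqref{trunc} is therefore Lipschitz continuous on bounded subsets of $Y_j$. Given $u_0\ge0$ in $Y_j$ and $\sigma\ge1+\|u_0\|$, set $\ell:=\|a_j\|_\infty+L_j\sigma$. For small $\tau=\tau(j,\sigma)>0$, the map
\begin{equation*}
u\longmapsto e^{-\ell t}u_0 + \int_0^t e^{-\ell(t-s)}\big[\mathcal{G}_ju+(\ell-\mathcal{L}_ju)u\big](s)\dd s
\end{equation*}
is a contraction of $\{u\in C([0,\tau];Y_j) : u\ge0,\ \sup_t\|u(t)\|\le\sigma\}$ into itself, the bracket being non-negative on this set. Hence \eqref{trunc} has a non-negative solution $f_j$, of class $C^1$ with values in $Y_j$, which can be continued as long as $M_{m_0}(f_j)$ stays bounded.

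If $\vartheta$ is measurable and $x^{-m_0}\vartheta(x)$ is bounded on $(0,j)$, then Fubini's theorem gives
\begin{equation}
\frac{\mathrm{d}}{\mathrm{d}t}\int_0^\infty\vartheta f_j\dd x = \frac12\int_0^\infty\!\!\int_0^\infty (K_j\chi_\vartheta)(x,y)f_j(t,x)f_j(t,y)\dd y\dd x - \int_0^\infty aN_\vartheta f_j\dd x. \label{weakj}
\end{equation}
For $\vartheta(x)=x^{m_0}$ we have $\chi_\vartheta\le0$ and $-N_\vartheta\le\beta\vartheta$, so that
\begin{equation}
\frac{\mathrm{d}}{\mathrm{d}t}M_{m_0}(f_j(t)) \le \beta\int_0^\infty x^{m_0}a(x)f_j(t,x)\dd x. \label{dm0}
\end{equation}
The right-hand side is at most $\beta\|a_j\|_\infty M_{m_0}(f_j(t))$, and thus $f_j$ exists for all times. For $\vartheta(x)=x$, both $\chi_\vartheta$ and $N_\vartheta$ vanish, so that
\begin{equation}
M_1(f_j(t)) = \int_0^j xf^{in}(x)\dd x \le \varrho, \qquad t\ge0. \label{massj}
\end{equation}

\subsection{Moment Estimates}\label{s2.3}

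Everything we need for large sizes comes from one inequality.

\begin{lemma}\label{lemW}
Let $p>1$, and let $W:(0,\infty)\to(0,\infty)$ satisfy $W(x)=x$ on $(0,1]$. Suppose that $W(x)/x$ is non-decreasing and $W(x)/x^p$ is non-increasing. Then, with $c_p:=6\cdot2^pK_0\varrho$, for all $t\ge0$,
\begin{align*}
\int_0^\infty W(x)f_j(t,x)\dd x & + \frac12\int_0^t\!\int_0^\infty a(x)\big[W(x)-2W(x/2)\big]f_j(s,x)\dd x\dd s \\
& \le e^{c_pt}\int_0^\infty W(x)f^{in}(x)\dd x,
\end{align*}
and both integrands on the left-hand side are non-negative.
\end{lemma}

\begin{proof}
Let $0<x\le y$. If $x+y\le1$, then $\chi_W(x,y)=0$. Otherwise $K(x,y)\le 3K_0(x+y)\le 6K_0y$ by \eqref{Ka}, while the monotonicity of $W(x)/x^p$ and the convexity of $z\mapsto(1+z)^p$ on $[0,1]$ give
\begin{equation*}
\chi_W(x,y) \le W(x+y)-W(y) \le \Big[\Big(1+\frac xy\Big)^p-1\Big]W(y) \le 2^p\,\frac xy\,W(y).
\end{equation*}
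In both cases $(K_j\chi_W)(x,y)\le6\cdot2^pK_0\,xW(y)$. By symmetry and \eqref{massj}, the coagulation term in \eqref{weakj} with $\vartheta=W$ is thus at most $c_p\int_0^\infty Wf_j\dd x$.

Next,
\begin{equation*}
N_W(y) = \int_0^y\Big[\frac{W(y)}{y}-\frac{W(x)}{x}\Big]xb_\nu(x,y)\dd x
\end{equation*}
has a non-negative integrand. Keeping only $x<y/2$ and using \eqref{b1}, we obtain
\begin{equation*}
N_W(y) \ge \Big[\frac{W(y)}{y}-\frac{W(y/2)}{y/2}\Big]\frac y2 = \frac{W(y)-2W(y/2)}{2} \ge 0.
\end{equation*}
By \eqref{weakj}, the left-hand side $Z(t)$ of the claimed inequality therefore satisfies $Z'\le c_pZ$. Since $Z(0)\le\int_0^\infty Wf^{in}\dd x$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor}
Let $T>0$ and set $P_j(t,R):=\int_R^\infty x^{m_0}a(x)f_j(t,x)\dd x$. For $t\in[0,T]$ and $R\ge2$,
\begin{align}
\int_R^\infty xf_j(t,x)\dd x & \le \varepsilon(T,R), \label{tail1}\\
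\int_0^T P_j(s,R)\dd s & \le C(T)R^{-\delta}, \label{tail2}\\
M_{m_0}(f_j(t)) & \le C(T), \label{small}
\end{align}
where $\varepsilon(T,R)$ does not depend on $j$ and tends to zero as $R\to\infty$.
\end{corollary}

\begin{proof}
We apply Lemma~\ref{lemW} twice with $p=2$. First take $W(x)=x\min\{x,R\}$ for $x>1$. As $W(x)=Rx$ for $x\ge R$, we obtain \eqref{tail1} with
\begin{equation*}
\varepsilon(T,R) := e^{c_2T}\int_0^\infty\min\Big\{\frac{1+x}{R},1\Big\}\,xf^{in}(x)\dd x,
\end{equation*}
which tends to zero by dominated convergence.

Next take $W(x)=2x-x^{1-\delta}$ for $x>1$. On that interval $W(x)/x$ increases, and $W(x)/x^2$ has derivative $x^{-2}[(1+\delta)x^{-\delta}-2]<0$. Moreover $\int_0^\infty Wf^{in}\dd x\le2\varrho$, and
\begin{equation*}
W(x)-2W(x/2) = (2^\delta-1)\,x^{1-\delta} \ge (2^\delta-1)R^\delta x^{m_0}, \qquad x\ge R.
\end{equation*}
This gives \eqref{tail2}.

Finally, the right-hand side of \eqref{dm0} is at most $\beta\|a\|_{L^\infty(0,2)}M_{m_0}(f_j(t))+\beta P_j(t,2)$. Hence \eqref{small} follows from \eqref{tail2} and Gronwall's lemma.
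\end{proof}

\subsection{An Integrable Majorant}\label{s2.4}

Put $g_j(t,x):=x^{m_0}f_j(t,x)$, and write $(u*v)(x):=\int_0^xu(x-y)v(y)\dd y$. Let $T>0$, $t\in[0,T]$, and $R,r\ge2$. We estimate the gain term on $(0,R)$. By \eqref{a}, \eqref{small}, and the inequality $-\nu-1<m_0$,
\begin{equation*}
\int_0^\infty y^{-\nu-1}a(y)f_j(t,y)\dd y \le A_rC(T)+P_j(t,r).
\end{equation*}
Combining this with $b_\nu(x,y)\le x^\nu y^{-\nu-1}$ and \eqref{K1}, we find
\begin{equation}
x^{m_0}\mathcal{G}_jf_j(t) \le L_R\; g_j(t)*g_j(t) + \big[A_rC(T)+P_j(t,r)\big]x^{m_0+\nu} \quad\text{a.e. in }(0,R). \label{gain}
\end{equation}
Note that $x^{m_0+\nu}$ is integrable on $(0,R)$, because $m_0+\nu>-1$.

\begin{lemma}\label{lemH}
For $T>0$ and $R\ge2$, there is $H\in L^1(0,R)$ such that, for all $j\ge2$ and $t\in[0,T]$,
\begin{equation*}
0\le g_j(t)\le H \quad\text{a.e. in }(0,R).
\end{equation*}
\end{lemma}

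\begin{proof}
Define $u_j := x^{m_0}\big[f^{in}+\int_0^T\mathcal{G}_jf_j(s)\dd s\big]\in L^1(0,R)$. Dropping the loss term in \eqref{trunc} shows that $g_j(t)\le u_j$ for all $t\in[0,T]$. We insert this bound in \eqref{gain} with $r=2$, integrate in time, and use \eqref{tail2} to obtain
\begin{equation*}
u_j \le h + c\;u_j*u_j \quad\text{a.e. in }(0,R).
\end{equation*}
Here $h:=x^{m_0}f^{in}+C(T)x^{m_0+\nu}\in L^1(0,R)$ and $c:=1+TL_R$ do not depend on $j$. Convolution preserves the order of non-negative functions, so $U_n:=\max\{u_2,\dots,u_n\}\in L^1(0,R)$ satisfies the same inequality. With the notation $\widehat u(\lambda):=\int_0^Re^{-\lambda x}u(x)\dd x$, it follows that
\begin{equation}
\widehat U_n(\lambda) \le \widehat h(\lambda) + c\,\widehat U_n(\lambda)^2, \qquad \lambda\ge0. \label{laplace}
\end{equation}

By dominated convergence, $\widehat h$ and $\widehat U_n$ are continuous and tend to zero as $\lambda\to\infty$. Fix $\lambda_0>0$ such that $\widehat h<1/(4c)$ on $[\lambda_0,\infty)$. By \eqref{laplace}, $\widehat U_n$ cannot take the value $1/(2c)$ on this interval. It is below that value for large $\lambda$, and therefore $\widehat U_n(\lambda_0)<1/(2c)$ for every $n$. By monotone convergence, $H:=\sup_ju_j=\lim_nU_n$ satisfies $\int_0^RH\dd x\le e^{\lambda_0R}/(2c)$.
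\end{proof}

\subsection{Convergence}\label{s2.5}

\emph{Construction of $f$.} Let $T>0$ and $R\ge2$, and let $H$ be given by Lemma~\ref{lemH}. On $\Omega:=(0,T)\times(0,R)$ we have $0\le\mathcal{L}_jf_j\le C(T,R)$, by \eqref{a}, \eqref{K2}, \eqref{massj}, and \eqref{small}. Hence \eqref{trunc} and \eqref{gain} give, for each $r\ge2$,
\begin{equation*}
|\partial_tg_j(t,x)| \le D_r(x) + P_j(t,r)\,x^{m_0+\nu} \quad\text{a.e. in }\Omega,
\end{equation*}
where $D_r := L_R\,H*H + C(T,R)H + A_rC(T)x^{m_0+\nu}\in L^1(0,R)$. By \eqref{tail2}, for every measurable set $E\subset\Omega$,
\begin{equation*}
\sup_j\iint_E|\partial_tg_j|\dd x\dd t \le \iint_E D_r(x)\dd x\dd t + C(T,R)\,r^{-\delta}.
\end{equation*}
Taking $E=\Omega$ shows that $(\partial_tg_j)$ is bounded in $L^1(\Omega)$. Letting $|E|\to0$ and then $r\to\infty$ shows that the Dunford-Pettis theorem applies. Along a diagonal subsequence, which we do not relabel, $\partial_tg_j$ thus converges to some function $q$ weakly in $L^1((0,T)\times(0,R))$ for all $T$ and $R$. We define $f$ by
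\begin{equation}
x^{m_0}f(t,x) := x^{m_0}f^{in}(x) + \int_0^tq(s,x)\dd s. \label{deff}
\end{equation}

Since $g_j(t)=g_j(0)+\int_0^t\partial_tg_j(s)\dd s$, the sequence $g_j(t)$ converges to $x^{m_0}f(t)$ weakly in $L^1(0,R)$, for every $t\ge0$ and every $R$. In particular $f(t)\ge0$. The bounds \eqref{tail1}--\eqref{small} also hold for $f$: we pass to the limit on bounded size intervals, using Fatou's lemma in time for \eqref{tail2}, and then apply monotone convergence.

Now $w(x)\le2x$ for $x\ge1$. By \eqref{tail1}, the restrictions of $f_j(t)$ and $f(t)$ to $(R,\infty)$ therefore have norm at most $2\varepsilon(T,R)$ in $X$ for $t\in[0,T]$. This has two consequences. First,
\begin{equation}
f_j(t)\rightharpoonup f(t) \quad\text{weakly in }X\text{ for every }t\ge0, \label{conv}
\end{equation}
and \eqref{mass} follows from \eqref{massj}. Second, $f$ is the uniform limit on $[0,T]$ of the functions $t\mapsto f(t)\mathbf{1}_{(0,R)}$, which are continuous with values in $X$ by \eqref{deff}. Hence $f\in C([0,\infty);X)$.

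\medskip
\emph{The weak formulation.} Fix $\vartheta\in\Theta_{m_0}$ and $0<t\le T$. From now on, $C$ may depend on $\vartheta$ and $T$. H\"older continuity gives $|\vartheta(x)|\le Cx^{m_0}$ and $|\chi_\vartheta(x,y)|\le C\min\{x,y\}^{m_0}$. By \eqref{b1}, \eqref{K2} with $R=1$, and symmetry,
\begin{equation}
|N_\vartheta(x)|\le Cx^{m_0}, \qquad |(K\chi_\vartheta)(x,y)|\le Cw(x)w(y), \qquad x,y>0. \label{test}
\end{equation}
Together with the bounds on $f$, this shows that the integrals in \eqref{weak} converge absolutely. We integrate \eqref{weakj} over $(0,t)$ and let $j\to\infty$. The left-hand side converges to that of \eqref{weak}, by \eqref{conv}.

Consider the fragmentation term. For fixed $R\ge2$, the integral $\int_0^RaN_\vartheta f_j(s)\dd x$ converges to $\int_0^RaN_\vartheta f(s)\dd x$ for every $s\in[0,T]$, and it is bounded uniformly in $j$ and $s$ by \eqref{a}, \eqref{small}, and \eqref{test}. Its time integral therefore converges. By \eqref{tail2} and \eqref{test}, the sizes $x>R$ contribute at most $CR^{-\delta}$, for $f_j$ and for $f$. Letting $R\to\infty$ gives the convergence of this term.

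For the coagulation term, fix $s\in[0,T]$ and set
\begin{equation*}
\phi_j(x) := \int_0^\infty(K_j\chi_\vartheta)(x,y)f_j(s,y)\dd y, \qquad \phi(x) := \int_0^\infty(K\chi_\vartheta)(x,y)f(s,y)\dd y.
\end{equation*}
By \eqref{test} and the bounds in $X$, we have $|\phi_j|+|\phi|\le Cw$. When $j\ge x+2$, replacing $K_j$ by $K$ changes $\phi_j(x)$ by at most $Cw(x)\varepsilon(T,j-x)$. Hence $\phi_j(x)\to\phi(x)$ for every $x>0$, by \eqref{conv}. Lemma~\ref{lemH} and \eqref{tail1} give
\begin{align*}
\Big|\int_0^\infty\big[\phi_jf_j(s)-\phi f(s)\big]\dd x\Big| & \le \Big|\int_0^\infty\phi\,[f_j(s)-f(s)]\dd x\Big| \\
& \quad + \int_0^R\frac{|\phi_j-\phi|}{x^{m_0}}\,H\dd x + C\varepsilon(T,R).
\end{align*}
As $j\to\infty$, the first term on the right tends to zero by \eqref{conv}. So does the second, by dominated convergence, since $x^{-m_0}w(x)$ is bounded on $(0,R)$. Letting $R\to\infty$, we conclude that $\int_0^\infty\phi_jf_j(s)\dd x\to\int_0^\infty\phi f(s)\dd x$. These integrals are bounded uniformly in $j$ and $s\in[0,T]$, so their time integrals converge as well. This proves \eqref{weak}.

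\subsection{Higher Moments}\label{s2.6}

Suppose that $f^{in}\in X_m$ with $m>1$. Lemma~\ref{lemW}, with $p=m$ and $W(x)=\max\{x,x^m\}$, gives
\begin{equation*}
\int_0^Rx^mf_j(t,x)\dd x \le e^{c_mt}\big[\varrho+M_m(f^{in})\big], \qquad t\ge0,\ R>0.
\end{equation*}
We let $j\to\infty$, using \eqref{conv}, and then $R\to\infty$. The same bound then holds for $M_m(f(t))$, and Theorem~\ref{thm} is proved. \qed

\end{document}
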